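# The limiting spectrum of the sample covariance matrix under the scalar BEKK model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting spectral distribution of the sample covariance matrix of a high-dimensional scalar BEKK process, a problem left open by Ding and Zheng. Up to passing to subsequences, the result covers every sequence of BEKK coefficients. It holds for innovations with independent coordinates and bounded fourth moments. It follows that Ding and Zheng's sufficient condition for the Marčenko–Pastur law is also necessary. We also find the exact condition under which the spectrum collapses to zero and, for fixed coefficients, exactly which moments of the limit are finite. Finally, we strengthen their theorem on the time-variation adjusted covariance matrix to a trace-norm bound that needs only second moments.

## 1. Introduction and results

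### 1.1 The model

Let $a,b\ge0$ and $\varepsilon=1-a-b>0$. These numbers may depend on the dimension $p$. Consider a strictly stationary solution, with $E\operatorname{tr}\Sigma_t<\infty$, of
$$R_t=\Sigma_t^{1/2}z_t,\qquad \Sigma_{t+1}=\varepsilon\bar\Sigma+aR_tR_t^T+b\Sigma_t,\qquad t\in\mathbb Z. \tag{1}$$
Here $z_t\in\mathbb R^p$ is adapted to a filtration $(\mathcal F_t)$ and $\Sigma_t$ is $\mathcal F_{t-1}$-measurable. Write $F^X$ for the empirical spectral distribution of $X$. Throughout,
$$p/n\to y\in(0,\infty),\qquad 0\le\bar\Sigma\le KI,\qquad F^{\bar\Sigma}\to H\ne\delta_0 .$$
We use two conditions on the innovations. The second implies the first.

* **(Z2)** $E[z_tz_t^T\mid\mathcal F_{t-1}]=I$.
* **(Z4)** $z_t$ is independent of $\mathcal F_{t-1}$. Its coordinates are independent, with mean 0, variance 1 and fourth moments at most a constant $\mu\ge3$.

Put
$$\beta=\frac a\varepsilon,\quad w_j=ab^{j-1},\quad \rho=\sum_{j\ge1}w_j=\frac{\beta}{1+\beta},\quad c=1-\rho,\quad \eta=\beta\min(1,\sqrt{p\varepsilon}).$$
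Under (Z2), $E\Sigma_t=\bar\Sigma$ and
$$\Sigma_t=c\bar\Sigma+\sum_{j\ge1}w_jR_{t-j}R_{t-j}^T. \tag{2}$$
Let $S_n=n^{-1}\sum_{t=1}^nR_tR_t^T$, and let $S_n^0$ be the same matrix built from $R_t^0=\bar\Sigma^{1/2}z_t$. Convergence of random measures always means weak convergence in probability. The trace norm is $\|\cdot\|_1$, and $C$ denotes constants independent of $p$.

### 1.2 The best previous results

To my knowledge these are due to Ding and Zheng [DZ]. I quote their arXiv version, which assumes Gaussian innovations.

* **[DZ, Theorem 1].** If $\eta\to0$, then $F^{S_n}$ converges to the Marčenko–Pastur law $F_{y,H}$, the limit of $F^{S_n^0}$.
* **[DZ, Theorem 2].** If $\liminf\eta>0$, then $E\operatorname{tr}S_n^2/p$ exceeds its i.i.d. value by a positive constant. This alone does not separate the weak limits, because $o(p)$ eigenvalues could carry the excess.
* **[DZ, Theorem 3].** Define
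$$P_t=\hat cI+\sum_{j=1}^M\hat w_jR_{t-j}R_{t-j}^T,\qquad \tilde S_n=\frac1n\sum_{t=1}^nP_t^{-1/2}R_tR_t^TP_t^{-1/2}. \tag{3}$$
They take $\hat w_j=\hat a\hat b^{j-1}$ and $\hat c=1-\sum_{j\le M}\hat w_j$, where $(\hat a,\hat b)$ is the $\sqrt n$-consistent quasi-likelihood estimator. If $a,b,\varepsilon$ are bounded away from 0, $M\to\infty$ and $M=o(\sqrt p)$, then the Lévy distance between $F^{\tilde S_n}$ and $F^{S_n^0}$ tends to 0.

They describe the derivation of a Marčenko–Pastur type equation for $S_n$ itself as challenging, and do not pursue it.

### 1.3 New results

The limit belongs to a known family. We use the following theorem of Zhang [Z], as stated in [CH, Propositions 1.1 and 1.2].

**Separable law.** *Let $H,\nu\neq\delta_0$ be laws on $[0,\infty)$. For $z\in\mathbb C^+$ the system*
$$v=y\int\frac{\tau\,dH(\tau)}{-z(1+u\tau)},\qquad u=\int\frac{x\,d\nu(x)}{-z(1+vx)} \tag{4}$$
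*has a unique solution in $(\mathbb C^+)^2$. The functions $u,v$ are Stieltjes transforms of positive measures on $[0,\infty)$. The function $\int[-z(1+u\tau)]^{-1}dH(\tau)$ is the Stieltjes transform of a law $\Phi_y(H,\nu)$. If $Z$ is a $p\times n$ standard Gaussian matrix and $T_n\ge0$ is deterministic with $F^{T_n}\to\nu$, then the spectral distribution of $n^{-1}\bar\Sigma^{1/2}ZT_nZ^T\bar\Sigma^{1/2}$ converges to $\Phi_y(H,\nu)$.*

In particular, $\Phi_y(H,\delta_1)=F_{y,H}$.

**Theorem 1 (limiting spectrum).** *Assume (Z4). In regimes I–III below, $F^{S_n}\to\Phi_y(H,\nu)$. The law $\nu$ has mean 1 and does not depend on $H$, on $y$, or on the law of the innovations.*

**I.** *Suppose $(a,b)\to(a_0,b_0)$ with $a_0+b_0<1$. Let $A_m$ be the strictly lower triangular $m\times m$ matrix with independent entries $N(0,w_{t-r})$, $t>r$, and put*
$$T_m^\circ=c(I-A_m)^{-1}(I-A_m)^{-T}.$$
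*Then $\nu=\lim_{m\to\infty}EF^{T_m^\circ}$, evaluated at $(a_0,b_0)$. It satisfies $\int\log x\,d\nu=\log\big(1-a_0/(1-b_0)\big)$.*

**II.** *Suppose $\varepsilon\to0$, $n\varepsilon\to\kappa\in(0,\infty]$ and $\beta\to\beta_0<\infty$. Put $\rho_0=\beta_0/(1+\beta_0)$. Then $\nu$ is the spectral measure of the bounded operator (13). Its variance is*
$$(\beta_0^2+2\beta_0)\Big(1-\frac{1-e^{-\kappa}}{\kappa}\Big).$$
*For $\kappa=\infty$ it is the law of $(1-\rho_0)|1-\sqrt{\rho_0}\,\mathsf c|^{-2}$, with $\mathsf c$ a standard circular element.*

**III.** *Suppose $n\varepsilon\to0$ and $na^2/(2\varepsilon)\to q<\infty$. Then $\nu$ is the law of $1/((1+q)X)$, where $X$ has the standard Marčenko–Pastur law with ratio $q/(1+q)$. Its variance is $q$, and $\nu=\delta_1$ if $q=0$.*

**IV.** *If $\eta\to\infty$, then $F^{S_n}\to\delta_0$. This needs only (Z2).*

*Every parameter sequence has a subsequence in one of these four regimes.*

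**Corollary 2 (sharp thresholds).** *Under (Z4),*
$$F^{S_n}\to F_{y,H}\iff\eta\to0,\qquad\qquad F^{S_n}\to\delta_0\iff\eta\to\infty .$$

**Corollary 3 (moments of the limit).** *Assume (Z4), fix $(a,b)$, and let $F=\lim F^{S_n}$. With $\xi\sim N(0,1)$, put $\Lambda(\gamma)=E(a\xi^2+b)^\gamma$. For $\gamma\ge1$,*
$$\int x^\gamma\,dF<\infty\iff\Lambda(\gamma)<1 .$$
*In particular, $F$ has unbounded support whenever $a>0$.*

The threshold is Kesten's exponent [K] for the Gaussian GARCH(1,1) variance, even when the innovations are not Gaussian.

For the last result, let $\Pi_t$ be the orthogonal projection onto $\{R_{t-1},\dots,R_{t-M}\}^\perp$, and let $S_n^\perp=n^{-1}\sum_{t=1}^n\Pi_tR_tR_t^T\Pi_t$.

**Theorem 4 (adjusted covariance matrices).** *Assume only (Z2). Let $1\le m\le M$ and suppose $\Delta:=M/p+\beta b^m\le1$. The constants below depend only on $K$.*

*(a) $p^{-1}E\|c^{-1}S_n^\perp-S_n^0\|_1\le C\sqrt\Delta$.*

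*(b) In (3), let $\hat c>0$ and $\hat w_j\ge0$ be arbitrary random variables. Let $\mathcal E$ be the event that $\hat c\ge c/2$ and $\hat w_j\ge w_j/2$ for all $j\le m$. Then*
$$p^{-1}E\big[\mathbf 1_{\mathcal E}\|\tilde S_n-(c/\hat c)S_n^0\|_1\big]\le C\sqrt\Delta .$$

*(c) If (Z4) holds, $\eta$ is bounded and $\Delta\to0$, then $\hat S_n=(\operatorname{tr}S_n/\operatorname{tr}S_n^\perp)S_n^\perp$ satisfies $p^{-1}\|\hat S_n-S_n^0\|_1\to0$ in probability.*

Part (b) contains [DZ, Theorem 3]. Under their conditions on $(a,b)$, take any consistent $(\hat a,\hat b)$ and any $M\to\infty$ with $M=o(p)$. If $m\to\infty$ slowly enough, then $P(\mathcal E)\to1$, $\hat c/c\to1$ and $\Delta\to0$. So Gaussianity, the estimation rate and the condition $M=o(\sqrt p)$ are all unnecessary, and the matrices themselves are close.

Nearly integrated models are also covered: one can arrange $\Delta\to0$ whenever $p(1-b)/\log(2+\beta)\to\infty$. The estimator in (c) needs no estimate of $(a,b)$.

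### 1.4 Method and credit

The Gaussian model turns out to be exactly a separable covariance model with an independent random temporal covariance. We derive this from a random-coefficient autoregression, a device that goes back to Tsay [T] and was used for BEKK-ARCH processes in fixed dimension in [PW, MP]. We then use Lindeberg replacement in the spirit of Chatterjee [C]. It works despite the nonlinear feedback because, once the future is Gaussian, one observation affects the entire data matrix by a rank-one term.

Regime II uses the Fock space description of Gaussian band matrices, as in Shlyakhtenko [S]. The inverse Marčenko–Pastur law of regime III appears for a related matrix Kesten recursion in [GBL]; see also [KS].

## 2. Preliminaries

For laws on $[0,\infty)$, let $d(\nu,\nu')=\sup|\int f(\sqrt x)\,d(\nu-\nu')|$, where $f$ ranges over 1-Lipschitz functions bounded by 1. This is a complete metric for weak convergence. For Hilbert–Schmidt matrices with $k$ rows, Mirsky's singular value inequality gives
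$$d(F^{XX^T},F^{YY^T})\le k^{-1/2}\|X-Y\|_F. \tag{5}$$
We also use the Powers–Størmer inequality: $\|X^{1/2}-Y^{1/2}\|_F^2\le\|X-Y\|_1$ for $X,Y\ge0$.

For $s>0$ put $\omega_\nu(s)=\int\frac{sx}{1+sx}\,d\nu(x)$. This analytic function determines $\nu$, and pointwise convergence to $\omega_\nu$ implies weak convergence to $\nu$. It is strictly increasing if $\nu\ne\delta_0$.

Let $F=\Phi_y(H,\nu)$. At $z=-1/s$, the separable law gives $\omega_F(s)=\omega_H(u)$ and $y\omega_H(u)=\omega_\nu(v)=uv/s$. Hence $F\ne\delta_0$ and, for small $x>0$,
$$\omega_F^{-1}(x)=\frac{\omega_H^{-1}(x)\,\omega_\nu^{-1}(yx)}{yx}. \tag{6}$$
Therefore $\Phi_y$ is injective in each argument, and $\Phi_1$ is symmetric. Letting $x\to0$ shows that the mean of $F$ is the product of the means of $H$ and $\nu$.

We set $\Phi_y(H,\delta_0)=\delta_0$. The convergence in the separable law extends to this case by the rank inequality and the bound $\|Z\|^2=O_P(n)$.

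## 3. The Gaussian model is conditionally separable

Take independent $g_t\sim N(0,I_p)$ and $\xi_{tr}\sim N(0,1)$, for integers $t>r$, independent of the process (1). Let $A_{tr}=\sqrt{w_{t-r}}\,\xi_{tr}$ for $t>r$, and $A_{tr}=0$ otherwise. Put $B=\sum_{k\ge0}A^k$. Each entry of $B$ is a finite sum, $B$ is lower triangular, and $B_{rr}=1$.

Fix $r$ and let $t>r$. Given the earlier rows of $A$, the variable $B_{tr}=\sum_{l<t}A_{tl}B_{lr}$ is centered Gaussian with variance $h_t=\sum_{l<t}w_{t-l}B_{lr}^2$. Since $h_{r+1}=a$ and $h_{t+1}=aB_{tr}^2+bh_t$,
$$E|B_{r+k,r}|^{2\gamma}=E|\xi|^{2\gamma}\,a^\gamma\Lambda(\gamma)^{k-1},\qquad k\ge1. \tag{7}$$
In particular, $\sum_rEB_{tr}^2=1+\beta=1/c$. So $G_t=\sqrt c\sum_rB_{tr}\bar\Sigma^{1/2}g_r$ converges in $L^2$. It is a stationary solution of
$$X_t=\sqrt c\,\bar\Sigma^{1/2}g_t+\sum_{r<t}A_{tr}X_r. \tag{8}$$
Given the past, the right side of (8) is centered Gaussian with covariance $c\bar\Sigma+\sum_jw_jX_{t-j}X_{t-j}^T$. By (2), $G$ is therefore a Gaussian BEKK process.

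Let $J$ be the coordinate projection of $\ell^2(\mathbb Z)$ onto $\{1,\dots,n\}$. Define the $n\times n$ matrix
$$T_n=c\,JBB^TJ,\qquad\text{so that }E\operatorname{tr}T_n=n.$$
Conditionally on $A$, the $G_t$ are jointly Gaussian, with $E[G_tG_r^T\mid A]=(T_n)_{tr}\bar\Sigma$. Thus
$$(G_1,\dots,G_n)\overset{d}{=}\bar\Sigma^{1/2}ZT_n^{1/2},\qquad Z\text{ independent of }T_n. \tag{9}$$
The law of $T_n$ depends only on $(a,b,n)$. Let $S_n^G=n^{-1}\sum_{t=1}^nG_tG_t^T$. Conditioning on $T_n$ along almost surely convergent subsequences gives
$$F^{T_n}\to\nu\quad\Longrightarrow\quad F^{S_n^G}\to\Phi_y(H,\nu). \tag{10}$$

## 4. Universality

**Lemma 5.** *Fix $k$. Let $(X_t)_{t<k}$ be bounded in $L^2$ and independent of $(g_t,\xi_{t\cdot})_{t>k}$. Set $X_k=x$, and define $X_t$ for $t>k$ by (8). Let $\pi_t\ge0$ be summable and zero for large $t$, and put $V_k=\sum_t\pi_tB_{tk}^2$. Then*
$$\det\Big(I+\sum_t\pi_tX_tX_t^T\Big)=D\,(1+|h+\Theta x|^2),$$
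*where $D\ge1$, $h$ and $\Theta$ do not depend on $x$, and $\|\Theta\|^2\le V_k$. Given $(X_t)_{t<k}$, the determinant has the same law for $x$ and for $-x$.*

*Proof.* By linearity $X_t=X_t'+B_{tk}x$, where $X'$ is the path with $x=0$. The case $V_k=0$ is trivial. Otherwise put
$$h'=V_k^{-1/2}\sum_t\pi_tB_{tk}X_t',\qquad Q=\sum_t\pi_tX_t'X_t'^T-h'h'^T.$$
Then $Q\ge0$ by Cauchy–Schwarz, and
$$\sum_t\pi_tX_tX_t^T=Q+(h'+\sqrt{V_k}\,x)(h'+\sqrt{V_k}\,x)^T.$$
Take $D=\det(I+Q)$, $h=(I+Q)^{-1/2}h'$ and $\Theta=\sqrt{V_k}(I+Q)^{-1/2}$. Finally, changing the signs of $x$ and of all $\xi_{tk}$, $t>k$, leaves every $X_tX_t^T$ unchanged. ∎

In regimes I–III the quantity $\eta$ is bounded.

**Lemma 6.** *Assume (Z4). Put $\gamma=2$ in regimes II and III. In regime I, fix $\gamma\in(1,3/2]$ sufficiently close to 1. Let $\pi_t=(s/n)\mathbf 1\{1\le t\le n\}$ with $s>0$ fixed. For large $p$,*
$$\max_iE(\Sigma_t)_{ii}^\gamma\le C,\qquad \sum_{k\le n}EV_k^\gamma\le Cn^{1-\gamma}.$$

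*Proof.* Write $R_{it}=(\Sigma_t)_{ii}^{1/2}\zeta_t$, where $\zeta_t$ is the inner product of $z_t$ with an $\mathcal F_{t-1}$-measurable unit vector. Given $\mathcal F_{t-1}$, the variable $Y_t=a\zeta_t^2+b$ has mean $1-\varepsilon$ and second moment at most $(1-\varepsilon)^2+\mu a^2$. We claim that
$$E[Y_t^\gamma\mid\mathcal F_{t-1}]\le(1-\varepsilon/2)^\gamma. \tag{11}$$
In regimes II and III this holds because $a^2/\varepsilon=\eta^2\max(\varepsilon,1/p)\to0$. In regime I, Hölder's inequality bounds the left side by $(1-\varepsilon)^{2-\gamma}(1+\mu)^{\gamma-1}$. This suffices for $\gamma$ near 1, since $\varepsilon$ is bounded below. The same argument gives $\Lambda(\gamma)\le(1-\varepsilon/2)^\gamma$.

Iterating (1) gives $(\Sigma_t)_{ii}=\varepsilon\bar\Sigma_{ii}\sum_{m\ge0}Y_{t-1}\cdots Y_{t-m}$. By (11) and Minkowski's inequality, its $L^\gamma$ norm is at most $2K$.

Put $\alpha=a\min(n,1/\varepsilon)=\beta\min(n\varepsilon,1)$. By (7),
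$$\|V_k\|_{L^\gamma}\le\frac{C(1+\alpha)}n\quad(1\le k\le n),\qquad \|V_k\|_{L^\gamma}\le\frac{C\alpha}n(1-\varepsilon/2)^{|k|}\quad(k\le0).$$
Now $\alpha\le C\eta$, so $\sum_kEV_k^\gamma\le Cn^{-\gamma}(n+\alpha^\gamma/\varepsilon)$. In regime I, $\alpha^\gamma/\varepsilon$ is bounded. In the other two regimes, $\alpha^2/\varepsilon\le Cn\eta^2$. ∎

**Proposition 7.** *Assume (Z4) and one of regimes I–III. If $F^{S_n^G}$ converges to a deterministic law $F$, then so does $F^{S_n}$.*

*Proof.* Fix $s>0$ and $j\in\{1,2\}$. For a path $X$, put
$$\Psi(X)=\det\Big(I+\frac sn\sum_{t=1}^nX_tX_t^T\Big)^{-j/p}.$$
Let $X^k$ equal $R$ up to time $k$ and follow (8) afterwards. Then $\Psi(X^n)=\Psi(R)$.

The numbers $e_t=E|X_t^k-G_t|^2$ are at most $4Kp$ for $t\le k$. For $t>k$ they satisfy $e_t=\sum_lw_le_{t-l}$, and hence $e_{t+1}=(1-\varepsilon)e_t$. So for fixed $p$, $E\Psi(X^k)\to E\Psi(G)$ as $k\to-\infty$.

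We now compare $X^k$ with $X^{k-1}$. Condition on $\mathcal F_{k-1}$ and $(g_t,\xi_{t\cdot})_{t>k}$. Both paths have the form in Lemma 5, with $x=\Sigma_k^{1/2}z_k$ and $x\sim N(0,\Sigma_k)$ respectively. By the symmetry in that lemma, their unconditional expectations are $E[D^{-j/p}\psi(\Theta x)]$, where
$$\psi(u)=\tfrac12\big[(1+|h+u|^2)^{-j/p}+(1+|h-u|^2)^{-j/p}\big].$$
By the chain rule, the derivatives of $\psi$ of orders 1 to 4 have multilinear norm at most $C/p$, uniformly in $h$. Since $\psi$ is even, its third derivative vanishes at 0. That derivative therefore also has norm at most $C|u|/p$.

Let $q_i$ be the columns of $\Theta\Sigma_k^{1/2}$, so that $|q_i|^2\le V_k(\Sigma_k)_{ii}$. Replace the coordinates of $z_k$ by standard Gaussians one at a time. At step $i$, expand $\psi(U_i+q_i\zeta)$ to second order in $\zeta$. Here $U_i$ is the sum of the other terms. Conditionally, it is independent of $\zeta$ and has second moment at most $\sum_l|q_l|^2$. The terms up to order two have equal expectations. The remainder is at most
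$$\frac Cp\min\Big\{|q_i\zeta|^2,\ |q_i\zeta|^3,\ |q_i\zeta|^3(|U_i|+|q_i\zeta|)\Big\}.$$

In regime I, the first two bounds give a total conditional error of at most $Cp^{-1}\sum_i|q_i|^{2\gamma}$. In regimes II and III, the third bound and Hölder's inequality give at most
$$\frac Cp\sum_i|q_i|^3\Big(\sum_l|q_l|^2\Big)^{1/2}\le\frac C{\sqrt p}\sum_i|q_i|^4 .$$
The variable $V_k$ is independent of $\Sigma_k$. Summing over $k\le n$ and using Lemma 6, we find that $|E\Psi(R)-E\Psi(G)|$ is $O(n^{1-\gamma})$ in regime I and $O(n^{-1/2})$ otherwise.

Since $E\operatorname{tr}S_n^G\le Kp$, the hypothesis implies that $p^{-1}\log\det(I+sS_n^G)$ converges in probability to $L(s)=\int\log(1+sx)\,dF$. The cases $j=1,2$ then show that $\det(I+sS_n)^{-1/p}\to e^{-L(s)}$ in $L^2$. The functions $p^{-1}\log\det(I+sS_n)$ are concave in $s$, so their derivatives also converge in probability. Thus $\omega_{F^{S_n}}(s)\to sL'(s)=\omega_F(s)$ for each $s>0$. ∎

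## 5. Proof of Theorem 1 in regimes I–III

By (10) and Proposition 7, it suffices to prove $F^{T_n}\to\nu$ and the stated properties of $\nu$.

### Regime I

Split $\{1,\dots,n\}$ into consecutive blocks of length $m$, the last possibly shorter. Let $B'$ retain those entries of $JB$ whose row and column lie in the same block. By (7), the $i$th row of a block loses expected squared norm $\beta(1-\varepsilon)^{i-1}$. Since $c\beta\le1$,
$$\frac cnE\|JB-B'\|_F^2\le\frac1\varepsilon\Big(\frac1m+\frac1n\Big).$$

By triangularity, the full diagonal blocks of $cB'B'^T$ are independent copies of $T_m^\circ$. The law of $T_m^\circ$ is continuous in $(a,b)$. The law of large numbers therefore gives $F^{cB'B'^T}\to\nu_m$, where $\nu_m=EF^{T_m^\circ}$ at $(a_0,b_0)$. By (5),
$$\limsup_n E\,d(F^{T_n},\nu_m)\le\big(m(1-a_0-b_0)\big)^{-1/2}.$$
Hence $(\nu_m)$ is Cauchy, and $F^{T_n}$ converges to its limit $\nu$.

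For the properties of $\nu$ we may fix $(a,b)=(a_0,b_0)$. We have $\int x\,d\nu_m\le1$ and
$$\int x^{-1}d\nu_m=(cm)^{-1}E\|I-A_m\|_F^2\le2/c.$$
So $\log x$ is uniformly integrable under the $\nu_m$. Since $\det T_m^\circ=c^m$, it follows that $\int\log x\,d\nu=\log c$.

The $k$th subdiagonal of $JB$ has singular values $|B_{t,t-k}|$, $1\le t\le n$. Summing over $k$ in the Schatten $2\gamma$-norm and using (7) gives
$$\sup_n n^{-1}E\operatorname{tr}T_n^\gamma\le\Big(\sum_{k\ge0}\|B_{k0}\|_{L^{2\gamma}}\Big)^{2\gamma}<\infty\quad\text{if }\gamma\ge1,\ \Lambda(\gamma)<1. \tag{12}$$
This applies to some $\gamma>1$. Since $E\operatorname{tr}T_n=n$, the mean of $\nu$ is 1.

### Regime II

**The limiting operator.** Let $\lambda=\lim n(1-b)=\kappa(1+\beta_0)$. Consider the space $\bigoplus_{k\ge0}L^2([0,1]\times\mathbb R^k)$, with measures $dx_0\prod_{i=1}^ke^{-|x_i|}dx_i$. Let $\Omega$ be the constant function 1 at level $k=0$. Define
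$$(\ell_\pm f)(x_0,\dots,x_{k+1})=f(x_0,\dots,x_k)\mathbf 1\{\pm x_{k+1}>0\},\qquad \mathsf c=\ell_++\ell_-^*.$$
Let $\mathsf j$ be multiplication by the indicator of $x_0+(x_1+\dots+x_k)/\lambda\in[0,1]$. Thus $\mathsf j=1$ when $\kappa=\infty$.

The $\ell_\pm$ are isometries with orthogonal ranges, and $\mathsf c$ is the usual model of a circular element. We have $\mathsf c^k=\sum_{i=0}^k\ell_+^i(\ell_-^*)^{k-i}$, so $\|\mathsf c^k\|\le k+1$. Hence $\mathsf B=\sum_k\rho_0^{k/2}\mathsf c^k=(1-\sqrt{\rho_0}\,\mathsf c)^{-1}$ converges in norm. Define $\nu$ to be the spectral measure at $\Omega$ of
$$\mathsf T=(1-\rho_0)\,\mathsf j\,\mathsf B\mathsf B^*\mathsf j. \tag{13}$$

**Convergence.** We claim that for every word $W$ in three letters,
$$n^{-1}\operatorname{tr}\big(J\,W(A,A^T,J)\big)\to\langle\Omega,W(\sqrt{\rho_0}\,\mathsf c,\sqrt{\rho_0}\,\mathsf c^*,\mathsf j)\Omega\rangle\quad\text{in }L^2. \tag{14}$$
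Expand the expectation by Wick's formula. All sums converge absolutely because $\sum_j\sqrt{w_j}<\infty$. Each pairing identifies indices and produces a connected rooted multigraph with one edge per pair. An edge with row label $t$ and column label $r$ has weight $w_{t-r}$, taken to be zero if $t\le r$. The root, and the vertices marked by a letter $J$, must have labels in $[1,n]$.

If the graph is not a tree, bound the weights outside a spanning tree by $a$. Then sum over the tree using $\sum_j w_j\le1$. The normalized contribution is at most $a$, which tends to 0.

Trees correspond exactly to noncrossing pairings that match each $A$ with an $A^T$. A tree with $l$ edges contributes $\rho^l$ times the probability that all marked vertices lie in $[1,n]$. Here the root is uniform and the edge lengths are independent with law $(1-b)b^{j-1}$. Divided by $n$, these lengths converge in law to exponentials of rate $\lambda$, or to 0 if $\lambda=\infty$.

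Expanding the right side of (14) in creation and annihilation operators gives the same pairings, with exactly these limiting probabilities. This proves convergence of the mean. The variance involves only pairings that connect the two traces, and each of these contributes at most $n/n^2$. So (14) holds.

Now replace $B$ by $B^{(L)}=\sum_{k\le L}A^k$, and truncate $\mathsf B$ in the same way. By (14) and the method of moments, the truncated spectral distributions converge to the spectral measure of the truncated bounded operator. Products of the $\xi_{tr}$ along distinct paths are orthogonal, so
$$\frac cnE\|J(B-B^{(L)})\|_F^2=c\sum_{k>L}\rho^k=\rho^{L+1}.$$
Letting $L\to\infty$ and using (5) gives $F^{T_n}\to\nu$.

**Mean and variance.** The formula for $\mathsf c^k$ gives the orthogonal expansion
$$\mathsf T\Omega=\sum_{i,l\ge0}\rho_0^{(i+l)/2}\,\mathsf j\,\ell_+^i\ell_-^l\Omega .$$
So the mean is 1. If $\kappa=\infty$, the second moment is $(1-\rho_0)^{-2}=(1+\beta_0)^2$.

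If $\kappa<\infty$, put $U=\sum_i\rho_0^i\,\mathrm{Exp}(\lambda)^{*i}=\delta_0+\kappa\beta_0e^{-\kappa x}\mathbf 1_{x>0}\,dx$. The second moment is
$$\iint(1-|x-x'|)_+\,U(dx)U(dx')=1+\kappa\Big(\beta_0+\frac{\beta_0^2}2\Big)\int_{-1}^1(1-|x|)e^{-\kappa|x|}dx,$$
which gives the stated variance.

### Regime III

Here $(na)^2=(na^2/\varepsilon)(n\varepsilon)\to0$. Since $T_n$ does not depend on $p$ or $\bar\Sigma$, we may study it through the Gaussian process $G$ with $p=n$ and $\bar\Sigma=I$.

In this subsection, $\mathcal F_t$ is generated by the $g_r$ and $\xi_{r\cdot}$ with $r\le t$, and $\Sigma_t$ is the conditional covariance of $G_t$. The innovations $z_t=\Sigma_t^{-1/2}G_t$ are i.i.d. standard Gaussian. We first show that $F^{\Sigma_1}\to\nu$.

**Concentration.** Put $\mathcal L(s)=\log\det(I+s\Sigma_1)$ and $\omega_n=\omega_{F^{\Sigma_1}}(s)=s\mathcal L'(s)/n$. After removing the scalar factor $1+sc$, Lemma 5 applies with $\pi_t=sw_{1-t}/(1+sc)$ for $t\le0$. For $k\le0$,
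$$EV_k\le sEB_{1k}^2=sa(1-\varepsilon)^{|k|}.$$
The Hessian of $\log(1+|u|^2)$ has norm at most 2. By the symmetry in Lemma 5, $E[\mathcal L\mid\mathcal F_k]$ therefore differs from an $\mathcal F_{k-1}$-measurable variable by at most $|G_k|^2EV_k$. Lemma 6 gives $E|G_k|^4\le Cn^2$.

The remote past is trivial, so summing the variances of the martingale differences gives
$$\operatorname{Var}\mathcal L(s)\le Cn^2a^2/\varepsilon=O(n).$$
Also $|\mathcal L''(s)|\le n/s^2$. Approximating $\mathcal L'$ by difference quotients now shows that $\operatorname{Var}\omega_n\to0$.

**The stationary equation.** Put $N=I+s\Sigma_1$, $\Gamma=I-N^{-1}$ and $u=\sqrt s\,N^{-1/2}G_1$. Given $\Sigma_1$, the vector $u$ is centered Gaussian with covariance $\Gamma$. Moreover $0\le\Gamma\le I$ and $\operatorname{tr}\Gamma=n\omega_n$. Define
$$X=sN^{-1/2}(\Sigma_2-\Sigma_1)N^{-1/2}=\varepsilon\big(s(I-\Gamma)-\Gamma\big)+a(uu^T-\Gamma).$$
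Stationarity gives $E\log\det(I+X)=0$. Direct computation gives
$$E\operatorname{tr}X=n\varepsilon\,E[s(1-\omega_n)-\omega_n],$$
$$E\operatorname{tr}X^2=n^2a^2E\omega_n^2+O(n\varepsilon^2+na^2),\qquad E\operatorname{tr}|X|^3=O(n\varepsilon^3+n^3a^3).$$
For large $n$ we have $X\ge-I/2$. Also $|\log(1+x)-x+x^2/2|\le|x|^3$ for $x\ge-1/2$. Expanding the logarithm and dividing by $n\varepsilon$ yields
$$E[s(1-\omega_n)-\omega_n-q\omega_n^2]\to0 .$$
Hence $\omega_n$ converges in probability to the unique nonnegative root of $s(1-\omega)=\omega+q\omega^2$.

By (6), the standard Marčenko–Pastur law of ratio $r=q/(1+q)$ has $\omega_{\rm MP}^{-1}(x)=x/((1-x)(1-rx))$. The law $\nu$ in the theorem has $\omega_\nu(s)=1-\omega_{\rm MP}((1+q)/s)$, and substitution shows that this solves the same quadratic. Thus $F^{\Sigma_1}\to\nu$. Expanding the quadratic at $s=0$ gives mean 1 and variance $q$.

**Transfer to $T_n$.** For $1\le t\le n$, the Powers–Størmer inequality and (1) give
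$$E\|\Sigma_t^{1/2}-\Sigma_1^{1/2}\|_F^2\le E\|\Sigma_t-\Sigma_1\|_1\le2n^2(a+\varepsilon)=o(n).$$
By (5), $S_n^G$ has the same limiting spectrum as $n^{-1}\Sigma_1^{1/2}ZZ^T\Sigma_1^{1/2}$, where $Z=(z_1,\dots,z_n)$ is independent of $\Sigma_1$. This limit is $\Phi_1(\nu,\delta_1)=\Phi_1(\delta_1,\nu)$.

The random measures $F^{T_n}$ are tight because $E\operatorname{tr}T_n=n$. Let $\nu'$ be a subsequential limit in law, possibly random. Skorokhod's representation, (9) and the separable law give $\Phi_1(\delta_1,\nu')=\Phi_1(\delta_1,\nu)$ almost surely. Injectivity gives $\nu'=\nu$. Hence $F^{T_n}\to\nu$. ∎

## 6. Regime IV and exhaustiveness

Assume (Z2) and $\eta\to\infty$. Then $\beta\to\infty$ and $pa^2/\varepsilon\to\infty$. For $\chi\in\{0,1\}$ and $\theta>0$, define the stationary matrices
$$W_t=\frac1n\sum_{j\ge1}(1-1/n)^{j-1}R_{t-j}R_{t-j}^T,\qquad N_t=I+\chi W_t+\theta\Sigma_t .$$
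Put
$$U=E\operatorname{tr}N_t^{-1}\Sigma_t,\qquad U'=E\operatorname{tr}N_t^{-1}W_t,\qquad X=N_t^{-1/2}N_{t+1}N_t^{-1/2}-I,$$
and let $\varphi(x)=x-\log(1+x)\ge0$. By stationarity $E\log\det(I+X)=0$, so
$$E\operatorname{tr}\varphi(X)=E\operatorname{tr}X\le K\theta p\varepsilon+\chi(U-U')/n.$$

Let $\delta=\max(a+\varepsilon,\chi/n)\le1$. Then $N_{t+1}-N_t\ge\theta aR_tR_t^T-\delta N_t$. So the largest eigenvalue of $X$ is at least $\theta aR_t^TN_t^{-1}R_t-\delta$. The function $x\mapsto\varphi(x_+)$ is convex and nondecreasing, and Jensen's inequality gives
$$\varphi\big((\theta aU-\delta)_+\big)+\chi U'/n\le K\theta p\varepsilon+\chi U/n. \tag{15}$$
Passing to subsequences leaves two cases.

**Case $na\to\infty$.** Take $\chi=1$ and $\theta=\sqrt\beta/(na)$, and write $x=\theta aU$. Then (15) implies
$$\varphi((x-1)_+)+U'/n\le(C+x)/\sqrt\beta .$$
Since $\varphi$ grows linearly, $x$ is bounded. It follows that $U'/n\to0$ and $\theta U/n=x/(na)\to0$. Thus $E\operatorname{tr}(I-N_t^{-1})=U'+\theta U=o(p)$. Since $N_{n+1}\ge I+S_n/e$, we obtain $E\omega_{F^{S_n}}(1/e)\to0$. Hence $F^{S_n}\to\delta_0$.

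**Case $na$ bounded.** Now $p\varepsilon=pa/\beta\to0$. Take $\chi=0$ and $\theta=1$. Since $\varphi(x)\ge x^2/4$ on $[0,1]$, (15) gives $aU\le a+\varepsilon+C\sqrt{p\varepsilon}$. Therefore $U=o(p)$.

Let $Q$ be the spectral projection of $\Sigma_1$ onto $[0,1]$. Then $E\operatorname{rank}(I-Q)\le2U$ and $E\operatorname{tr}Q\Sigma_1\le2U$. For $1\le t\le n$ we have $E[\Sigma_t\mid\mathcal F_0]\le\Sigma_1+n\varepsilon\bar\Sigma$. Hence
$$E\operatorname{tr}QS_nQ\le2U+Kpn\varepsilon=o(p).$$
Eigenvalue interlacing gives $F^{S_n}\to\delta_0$.

**Exhaustiveness.** Along a subsequence, either $\eta\to\infty$ or $\eta$ is bounded. In the second case, take a further subsequence on which $(a,b)$ converges and $n\varepsilon$ converges in $[0,\infty]$.

* If $\lim\varepsilon>0$, we are in regime I.
* If $\varepsilon\to0$ and $\lim n\varepsilon>0$, then $\beta$ is bounded, and a further subsequence is in regime II.
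* If $n\varepsilon\to0$, then eventually $\eta^2=pa^2/\varepsilon$, and a further subsequence is in regime III.

This completes the proof of Theorem 1. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 2.* In regimes I, II and III, the limit of $\eta$ is respectively
$$\frac{a_0}{1-a_0-b_0},\qquad \beta_0\min(1,\sqrt{y\kappa}),\qquad \sqrt{2qy}.$$
The logarithmic moment and the variances in Theorem 1 show that $\nu\ne\delta_1$ when this limit is positive. When it is zero, $\nu=\delta_1$. By Section 2, $\Phi_y(H,\nu)$ is never $\delta_0$, and it equals $F_{y,H}$ exactly when $\nu=\delta_1$. In regime IV the limit is $\delta_0$. Both equivalences follow by taking subsequences. ∎

*Proof of Corollary 3.* We may work with $S_n^G$, which has the same limit. By (9),
$$E\operatorname{tr}(S_n^G)^\gamma\le K^\gamma\,E\|Z/\sqrt n\|^{2\gamma}\,E\operatorname{tr}T_n^\gamma .$$
If $\Lambda(\gamma)<1$, this is $O(p)$ by (12). Fatou's lemma then gives $\int x^\gamma dF<\infty$.

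For the converse, let $m_H>0$ be the mean of $H$, which is also the mean of $F$. The laws $EF^{S_n^G}$ converge to $F$ together with their means, so integrals of Lipschitz functions converge.

Let $\phi$ be convex and Lipschitz with $\phi(0)=0$. Apply Jensen's inequality first to the diagonal of the Gram matrix of $G_1,\dots,G_n$, and then conditionally on $A$:
$$\frac1nE\operatorname{tr}\phi(S_n^G)\ge E\phi(|G_1|^2/n)\ge E\phi(\tau\operatorname{tr}\bar\Sigma/n),\qquad \tau=c\sum_rB_{1r}^2 .$$
Let $n\to\infty$, and then let $\phi$ increase to $x^\gamma$. This gives
$$y\int x^\gamma dF\ge(ym_H)^\gamma E\tau^\gamma\ge(ym_Hc)^\gamma\sum_rE|B_{1r}|^{2\gamma}.$$
If $\Lambda(\gamma)\ge1$, then $a>0$ and the last sum diverges by (7). Finally, $\Lambda(\gamma)\to\infty$ as $\gamma\to\infty$ whenever $a>0$. ∎

## 8. Proof of Theorem 4

**Lemma 8.** *Let $X\ge Y\ge0$, and let $\Pi$ be an orthogonal projection with $\Pi X^2\Pi=\Pi Y^2\Pi$. Put $Q=I-\Pi$. Then $\|\Pi X-Y\|_F\le3\|QY\|_F$.*

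*Proof.* Put $D=X-Y\ge0$. The hypothesis gives
$$\|\Pi D\|_F^2=-2\operatorname{tr}(\Pi DY\Pi)=-2\operatorname{tr}(\Pi D\Pi\,\Pi Y\Pi)-2\operatorname{tr}(\Pi DQY\Pi).$$
The first term on the right is nonpositive, and the second is at most $2\|\Pi D\|_F\|QY\|_F$. So $\|\Pi D\|_F\le2\|QY\|_F$. Now use $\Pi X-Y=\Pi D-QY$. ∎

Put $L_t^k=\sum_{j\le k}w_jR_{t-j}R_{t-j}^T$ and $Q_t=I-\Pi_t$. By (2),
$$\Sigma_t-c\bar\Sigma-L_t^k\ge0,\qquad E\operatorname{tr}(\Sigma_t-c\bar\Sigma-L_t^k)\le c\beta b^kKp. \tag{16}$$

**(a)** Apply Lemma 8 with $X=(c\bar\Sigma+L_t^M)^{1/2}$ and $Y=(c\bar\Sigma)^{1/2}$. The hypotheses hold because the square root is operator monotone and $\Pi_tL_t^M=0$. Since $\operatorname{rank}Q_t\le M$, we get $\|\Pi_tX-Y\|_F^2\le9cKM$.

The Powers–Størmer inequality and (16) give $E\|\Sigma_t^{1/2}-X\|_F^2\le c\beta b^MKp$. All these matrices are $\mathcal F_{t-1}$-measurable, so (Z2) yields
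$$E|c^{-1/2}\Pi_tR_t-R_t^0|^2=c^{-1}E\|\Pi_t\Sigma_t^{1/2}-Y\|_F^2\le Cp\Delta. \tag{17}$$
For any two $p\times n$ matrices,
$$\|UU^T-VV^T\|_1\le\|U-V\|_F^2+2\|U-V\|_F\|V\|_F. \tag{18}$$
Part (a) follows from (17), (18), the bound $E|R_t^0|^2\le Kp$ and Cauchy–Schwarz.

**(b)** The matrix $P_t$ acts as $\hat c$ on the range of $\Pi_t$. Hence
$$P_t^{-1/2}R_t=\hat c^{-1/2}\Pi_tR_t+P_t^{-1/2}Q_tR_t.$$
On $\mathcal E$ we have $P_t\ge\frac12(cI+L_t^m)$, and this lower bound is $\mathcal F_{t-1}$-measurable. Therefore
$$E\big[\mathbf 1_{\mathcal E}|P_t^{-1/2}Q_tR_t|^2\big]\le2E\operatorname{tr}\big[Q_t(cI+L_t^m)^{-1}Q_t\Sigma_t\big]\le2(KM+m+\beta b^mKp).$$
The three terms come from $c\bar\Sigma$, from $L_t^m=Q_tL_t^mQ_t$, and from the remainder in (16). Combining this with (17) and $c/\hat c\le2$ gives
$$E\big[\mathbf 1_{\mathcal E}|P_t^{-1/2}R_t-\sqrt{c/\hat c}\,R_t^0|^2\big]\le Cp\Delta.$$
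Now apply (18).

**(c)** By Theorem 1, every subsequence has a further subsequence along which $F^{S_n}$ converges to a law with mean $m_H$. Lower semicontinuity of the mean gives $E(m_H-\operatorname{tr}S_n/p)_+\to0$. Since also $E\operatorname{tr}S_n/p\to m_H$, we obtain $\operatorname{tr}S_n/p\to m_H$ in $L^1$.

Under (Z4), $\operatorname{tr}S_n^0/p\to m_H$ by Chebyshev's inequality. Part (a) then gives $\operatorname{tr}S_n^\perp/(cp)\to m_H$. Hence $c\operatorname{tr}S_n/\operatorname{tr}S_n^\perp\to1$ in probability, and (c) follows from (a). ∎

## References

[C] S. Chatterjee, A generalization of the Lindeberg principle, *Ann. Probab.* 34 (2006).

[CH] R. Couillet and W. Hachem, Analysis of the limiting spectral measure of large random matrices of the separable covariance type, *Random Matrices Theory Appl.* 3 (2014); arXiv:1310.8094.

[DZ] Y. Ding and X. Zheng, High-dimensional covariance matrices under dynamic volatility models: asymptotics and shrinkage estimation, *Ann. Statist.* 52 (2024), 1027–1049; arXiv:2211.10203.

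[GBL] T. Gautié, J.-P. Bouchaud and P. Le Doussal, Matrix Kesten recursion, inverse-Wishart ensemble and fermions in a Morse potential, arXiv:2101.08082.

[K] H. Kesten, Random difference equations and renewal theory for products of random matrices, *Acta Math.* 131 (1973).

[KS] B. Kołodziejek and K. Szpojankowski, On the empirical spectral distribution of matrix perpetuities, arXiv:2605.31054.

[MP] M. Matsui and R. S. Pedersen, Characterization of the tail behavior of a class of BEKK processes: a stochastic recurrence equation approach, arXiv:1902.08364.

[PW] R. S. Pedersen and O. Wintenberger, On the tail behavior of a class of multivariate conditionally heteroskedastic processes, arXiv:1701.05091.

[S] D. Shlyakhtenko, Random Gaussian band matrices and freeness with amalgamation, *Int. Math. Res. Not.* (1996).

[T] R. S. Tsay, Conditional heteroscedastic time series models, *J. Amer. Statist. Assoc.* 82 (1987).

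[Z] L. Zhang, *Spectral Analysis of Large Dimensional Random Matrices*, Ph.D. thesis, National University of Singapore, 2006.
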